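\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbF}{\mathbb F}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbS}{\mathbb S}
\newcommand{\bbM}{\mathbb M}
\newcommand{\cF}{\mathcal F}
\newcommand{\sn}[1]{\|#1\|_{\mathbb S^p}}
\DeclareMathOperator*{\essinf}{ess\,inf}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{OPTIMAL LIPSCHITZ CONSTANTS FOR BSE'S AND BSDE'S}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cheridito and Nam proved that a backward stochastic equation (BSE) is uniquely solvable in $L^p$ if the Lipschitz constant of its generator is below $(p-1)/(4p-1)$, or below $1/5$ when $p=2$. We prove this with the bound $\min\{(p-1)/(3p-1),1/4\}$. For $1<p\le3$ and $p=\infty$ the new bound is exact: at the bound itself, existence fails for BSDEs in a Brownian filtration. We also give a version with separate constants for the two unknowns, which is optimal for every $p\in(1,\infty]$ and in every dimension. For $3<p<\infty$, the best common constant is the reciprocal of an operator norm, for which we obtain two-sided estimates and asymptotics but no closed formula. The proofs rest on sharp maximal inequalities for the deviation of a martingale from its starting point.
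\end{abstract}

\section{Introduction}

This paper is about the size of the Lipschitz constant that can be allowed in the backward stochastic equation (BSE)
\begin{equation}\label{bse}
Y_t+F_t(Y,M)+M_t=\xi+F_T(Y,M)+M_T,\qquad 0\le t\le T.
\end{equation}
The data are a terminal condition $\xi\in L^p(\cF_T)^d$ and a generator $F$, and the unknowns are an adapted process $Y$ and a martingale $M$. These equations were introduced by Cheridito and Nam (2017). If $F_t(Y,M)=\int_0^tf(s,Y,M)ds$, one speaks of a backward stochastic differential equation (BSDE). Since $f$ may depend on the whole processes $Y$ and $M$, this covers the equations of Pardoux and Peng (1990) together with their delayed, anticipating and mean-field variants.

The general existence and uniqueness result for \eqref{bse} is Theorem 3.1 of Cheridito and Nam (2017). It gives a unique solution if $F$, or one of its iterates $F^{(k)}$, satisfies
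\begin{equation}\label{sum}
\sn{F^{(k)}(Y,M)-F^{(k)}(Y',M')}\le C\big(\sn{Y-Y'}+\sn{M-M'}\big)
\end{equation}
with $C<c_p$, where $c_2=1/5$, $c_\infty=1/4$ and $c_p=(p-1)/(4p-1)$ otherwise. Guo et al.\ (2020) extended the theory to conditional $L^p$-spaces and to equations of nonexpansive type. Examples of Delong and Imkeller (2010) show that some smallness assumption is necessary. But we are not aware of an improvement of the constants $c_p$, or of a proof that any of them is optimal.

We show in Theorem \ref{thm:sum} that $c_p$ can be replaced by
\begin{equation}\label{cstar}
c_p^*:=\frac{p-1}{3p-1}\quad\text{for }1<p\le3,\qquad c_p^*:=\frac14\quad\text{for }3\le p\le\infty,
\end{equation}
and that for $1<p\le3$ and $p=\infty$, there are BSDEs with $C=c_p^*$ and no solution. In particular, $c_p$ is optimal exactly when $p\in\{2,\infty\}$. A result that is optimal for all $p$ is obtained by giving $Y$ and $M$ their own constants:
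\begin{equation}\label{max}
\sn{F^{(k)}(Y,M)-F^{(k)}(Y',M')}\le\max\big\{a\sn{Y-Y'},\,b\sn{M-M'}\big\}.
\end{equation}
By Theorem \ref{thm:max}, the BSE is uniquely solvable if $a<(p-1)/(2p-1)$ and $b<1/\kappa_p$, and neither bound can be increased for any $p\in(1,\infty]$. Here $\kappa_p$ is the best constant in a Hardy inequality on the unit interval. It equals Doob's constant $p/(p-1)$ for $p\le5/2$ and is strictly larger for $p\ge4$. Each of the two theorems contains the one of Cheridito and Nam.

What we do not obtain is a closed formula for the best constant in \eqref{sum} when $3<p<\infty$. Theorem \ref{thm:large} shows that it is larger than $1/4$, that it is smaller than $(p-1)/(3p-1)$ for $p\ge4$, and that it equals $1/4+\log p/(16p)+O(1/p)$.

Our approach is to take the process $X=F(Y,M)$ as the unknown, as Liang et al.\ (2011) did with the finite variation part of a BSDE. The optimal constants then become reciprocals of operator norms. The difficulty in computing them is that $M$ is a centered martingale, and centering is not a contraction in $L^p$ for $p\ne2$. The norm of the centering operator was found by Franchetti (1990); see also M\'ori (2009) and Shargorodsky and Sharia (2020). We show that for small $p$, centering costs nothing once it is combined with the maximal function. The tools for one-sided maxima are classical. We use the rearrangement bound of Blackwell and Dubins (1963), a two-sided form of the example of Dubins and Gilat (1978), and the estimation of a maximum by calls and puts as in Hobson (1998) and Ob{\l}\'oj et al.\ (2015).

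The paper is organized in three further sections. Section \ref{sec:fp} reduces the problem to a linear one, Section \ref{sec:max} contains the martingale inequalities, and Section \ref{sec:main} the results on BSEs.

\section{BSEs and fixed points in $\bbS^p$}\label{sec:fp}

Let $T>0$, $d\ge1$ and $p\in(1,\infty]$. We work on a probability space with a filtration $\bbF=(\cF_t)_{0\le t\le T}$ that satisfies the usual conditions, and use the following notation:
\begin{itemize}
\item $q:=p/(p-1)$, with $q=1$ for $p=\infty$, and $\gamma:=p-1$
\item $\E_t:=\E[\,\cdot\,|\cF_t]$, and $X^*:=\sup_{t\le T}|X_t|$, where $|\cdot|$ is the Euclidean norm
\item $\bbS^p$: the Banach space of $\bbR^d$-valued RCLL adapted processes with $\sn X:=\|X^*\|_p<\infty$
\item $\bbS^p_0$: its elements starting at $0$, and $\bbM^p_0$: the martingales in $\bbS^p_0$.
\end{itemize}
We say that $\bbF$ \emph{carries a Brownian motion} if there is a real $\bbF$-Brownian motion $W$. This is assumed only in statements on optimality.

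A generator is a map $F:\bbS^p\times\bbM_0^p\to\bbS_0^p$, and solutions of \eqref{bse} are sought in $\bbS^p\times\bbM_0^p$. For $y\in L^p(\cF_0)^d$ and $M\in\bbM_0^p$, put $\Psi_{y,M}(Y):=y-F(Y,M)-M$. The iterates of Cheridito and Nam are
$$
F^{(k)}(Y,M):=F\big(\Psi_{Y_0,M}^{k-1}(Y),M\big),\qquad k\ge1 .
$$

\begin{definition}
Let $\nu:\bbR_+^2\to\bbR_+$ be sublinear and nondecreasing in each variable. A generator $F$ is $\nu$-Lipschitz if there is a $k\ge1$ such that
$$
\sn{F^{(k)}(Y,M)-F^{(k)}(Y',M')}\le\nu\big(\sn{Y-Y'},\sn{M-M'}\big)
$$
for all $Y,Y'\in\bbS^p$ and $M,M'\in\bbM^p_0$.
\end{definition}

For $X\in\bbS_0^p$, set $Y^X_t:=\E_tX_T-X_t$ and $M^X_t:=\E_0X_T-\E_tX_T$, and define
$$
\Lambda_p(\nu):=\sup\big\{\nu\big(\sn{Y^X},\sn{M^X}\big):X\in\bbS^p_0,\ \sn X=1\big\}.
$$
Part b) of the next theorem is the rank-one argument familiar from the small gain theorem of control theory.

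\begin{theorem}\label{thm:gain}
{\rm a)} If $\Lambda_p(\nu)<1$, then \eqref{bse} has a unique solution for every $\nu$-Lipschitz generator and every $\xi\in L^p(\cF_T)^d$.

{\rm b)} Let $X\in\bbS_0^p$ satisfy $\sn X=1\le\nu(\sn{Y^X},\sn{M^X})$; such an $X$ exists if $\Lambda_p(\nu)>1$. Then there is a linear functional $\ell$ for which the generators $\ell(Y,M)X$ and $(\ell(Y,M)+1)X$ are $\nu$-Lipschitz with $k=1$, and for $\xi=0$, the first BSE has infinitely many solutions and the second has none.
\end{theorem}

\begin{proof}
Apply $\E_t$ to \eqref{bse} and note that its left side does not depend on $t$. This shows that $(Y,M)$ is a solution if and only if
\begin{equation}\label{fix}
Y_t=Y_t^X+\E_t\xi\quad\text{and}\quad M_t=M^X_t+\E_0\xi-\E_t\xi\qquad\text{for }X=F(Y,M).
\end{equation}
So solutions correspond bijectively to the fixed points in $\bbS^p_0$ of the map
$X\mapsto F(Y^X+\E_\cdot\xi,\,M^X+\E_0\xi-\E_\cdot\xi)$.

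a) With $F^{(k)}$ in place of $F$, this map has Lipschitz constant at most $\Lambda_p(\nu)<1$. Hence the BSE with generator $F^{(k)}$ has a unique solution. A pair $(Y,M)$ solves it if and only if $Y_T=\xi$ and $Y=\Psi^k_{Y_0,M}(Y)$, while it solves \eqref{bse} if and only if $Y_T=\xi$ and $Y=\Psi_{Y_0,M}(Y)$. It remains to see that $\Psi_{y,M}$ and $\Psi^k_{y,M}$ have the same fixed points. A deterministic $X$ with $X_T=0$ shows that $\nu(1,0)\le\Lambda_p(\nu)<1$. So $\Psi^k_{y,M}$ is a contraction on $\{Y\in\bbS^p:Y_0=y\}$. If $Y$ is its fixed point, then $\Psi_{y,M}(Y)$ is one too, and therefore equals $Y$. The other inclusion is obvious.

b) By the Hahn--Banach theorem, there is a linear $\ell$ with $|\ell(Y,M)|\le\nu(\sn Y,\sn M)$ and $\ell(Y^X,M^X)=1$. Let $\varepsilon\in\{0,1\}$. By \eqref{fix}, the solutions for the generator $(\ell+\varepsilon)X$ are the pairs $\alpha(Y^X,M^X)$ with $\alpha\in\bbR$ and $\alpha=\alpha+\varepsilon$.
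\end{proof}

\section{Maximal inequalities for centered martingales}\label{sec:max}

In this section, $N$ is a RCLL martingale with terminal value $V=N_T\in L^p$, and
$$
D:=\sup_{t\le T}|N_t-N_0|.
$$
If $V=X_T$ for some $X\in\bbS_0^p$, then by Doob's inequality,
\begin{equation}\label{YM}
\sn{Y^X}\le\|N^*\|_p+\sn X\le(q+1)\sn X\qquad\text{and}\qquad\sn{M^X}=\|D\|_p .
\end{equation}

\subsection{Reduction to a Hardy inequality}

The first lemma uses the Gaussian averaging argument of Marcinkiewicz and Zygmund.

\begin{lemma}\label{lem:red}
Let $p<\infty$ and $\alpha,\beta\ge0$. If $\alpha\E(N^*)^p+\beta\E D^p\le\E|V|^p$ holds on all filtered probability spaces for all real martingales with $N_0=1$, then it holds for all $\bbR^d$-valued martingales.
\end{lemma}

\begin{proof}
By scaling, it holds for every constant $N_0\neq0$, and by considering $N+\varepsilon$, also for $N_0=0$. Conditioning on $N_0$ gives it for all real martingales. Now let $\mu$ be the centered isotropic Gaussian measure on $\bbR^d$ for which $|x|^p=\int|x\cdot e|^p\mu(de)$. Then $(N^*)^p\le\int\sup_t|N_t\cdot e|^p\mu(de)$, and similarly for $D^p$. So it suffices to integrate the inequality for $N\cdot e$ with respect to $\mu$.
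\end{proof}

For a real function $\varphi\in L^p(0,1)$ and $\theta\in(0,1)$, put $\bar\varphi:=\int_0^1\varphi$ and
$$
H_\theta\varphi(s):=\frac1s\int_0^s\varphi\quad\text{for }s<\theta,\qquad
H_\theta\varphi(s):=\frac1{1-s}\int_s^1\varphi\quad\text{for }s\ge\theta .
$$
In all examples, we identify $\bbR$ with the first coordinate axis of $\bbR^d$.

\begin{lemma}\label{lem:ex}
Assume $\bbF$ carries a Brownian motion $W$. For given $\varphi$ and $\theta$, there are processes $X^n\in\bbS_0^p$ with continuous piecewise linear paths that vanish on $[0,T/2]$, depend only on the increments of $W$ after $T/2$, and satisfy
$$
\sn{X^n}=\|\varphi\|_p,\qquad\sn{Y^{X^n}}\ge2\|\varphi\|_p,\qquad
\liminf_n\sn{M^{X^n}}\ge\|H_\theta\varphi-\bar\varphi\|_p .
$$
Moreover, $X^n_T$ has the same law as $\varphi$. If $|\varphi|$ is nonincreasing on $(0,\theta)$ and nondecreasing on $(\theta,1)$, then also
$$
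\liminf_n\sn{Y^{X^n}}\ge\big\||H_\theta\varphi|+|\varphi|\big\|_p .
$$
\end{lemma}

\begin{proof}
For $1\le j\le n$, let $\Pi_j$ be the partition of $J_0:=(0,1)$ by the points $\theta(1-i/n)$ and $\theta+(1-\theta)i/n$, $0\le i<j$. Fix times $T/2=t_0<t_1<\dots<t_{2n+3}=T$. Use the increment of $W$ over $[t_{2j-2},t_{2j-1}]$ to choose a cell $J_j\subseteq J_{j-1}$ of $\Pi_j$ with probability proportional to its length. Use the increment over $[t_{2n},t_{2n+1}]$ to choose a uniform point $U\in J_n$. Then $U$ is uniform on $(0,1)$, and given $\cF_{t_{2j}}$, it is uniform on $J_j$. So for $N_t=\E_t\varphi(U)$, one has $N_0=\bar\varphi$, and $N_{t_{2j}}$ is the average of $\varphi$ over $J_j$. With $\operatorname{sgn}0:=1$, set
$$
x_j:=-\operatorname{sgn}(N_{t_{2j}})\essinf_{J_j}|\varphi|\quad(1\le j\le n),\qquad x_{n+1}:=-\varphi(U).
$$
Each $x_j$ is $\cF_{t_{2j-1}}$-measurable, and $|x_j|\le|\varphi(U)|$ a.s. Let $X^n$ start at $0$, move linearly to $x_j$ during $[t_{2j-1},t_{2j}]$ for $j\le n+1$, move linearly to $\varphi(U)$ during $[t_{2n+2},T]$, and be constant in between. Then $X^n$ is adapted, $(X^n)^*=|\varphi(U)|$ and $Y^{X^n}_{t_{2n+2}}=2\varphi(U)$. For $j\le n$,
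$$
|Y^{X^n}_{t_{2j}}|=|N_{t_{2j}}|+|x_j|\qquad\text{and}\qquad|M^{X^n}_{t_{2j}}|=|N_{t_{2j}}-\bar\varphi| .
$$
These are functions of $U$. If $U=s<\theta$, one of the cells $J_j$ is $(0,s')$ with $s\le s'\le s+1/n$, and symmetrically for $s>\theta$. The two limit inequalities now follow from Fatou's lemma on $(0,1)$, which holds for the $L^\infty$-norm as well.
\end{proof}

\begin{example}\label{ex:power}
Take $\theta=1/2$ and $\varphi(s)=-\varphi(1-s)=s^{-\alpha}$ for $s<1/2$. Then $\bar\varphi=0$ and $H_\theta\varphi=\varphi/(1-\alpha)$. Let $\alpha\uparrow1/p$, or take $\alpha=0$ if $p=\infty$. For every $\varepsilon>0$, one obtains a process $X$ of the kind described in Lemma \ref{lem:ex} with
$$
\sn X=1,\qquad\E X_T=0,\qquad\sn{Y^X}\ge q+1-\varepsilon,\qquad\sn{M^X}\ge q-\varepsilon .
$$
\end{example}

We define $\kappa_p$ as the best constant in the Hardy inequality
\begin{equation}\label{kappa}
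\Big\|\frac{u(s)}{\min(s,1-s)}\Big\|_{L^p(0,1)}\le\kappa_p\|\varphi\|_{L^p(0,1)},\qquad u(s):=\int_0^s(\varphi-\bar\varphi).
\end{equation}
It depends on $p$ only. The left side equals $\|H_{1/2}\varphi-\bar\varphi\|_p$, and the functions $\varphi=1-2\cdot1_{(0,\varepsilon)}$ show that $\kappa_\infty=2$.

\begin{proposition}\label{prop:kappa}
Every $\bbR^d$-valued martingale satisfies $\|D\|_p\le\kappa_p\|V\|_p$, and the constant is optimal if $\bbF$ carries a Brownian motion. Moreover,
\begin{equation}\label{asy}
q\le\kappa_p\le q+1\qquad\text{and}\qquad\kappa_p=2-\frac{\log p}p+O(1/p)\quad\text{as }p\to\infty .
\end{equation}
\end{proposition}

\begin{proof}
The inequality is trivial for $p=\infty$. For $p<\infty$, Lemma \ref{lem:red} lets us assume that $N$ is real and $N_0$ is constant. Let $\varphi$ be the nonincreasing function on $(0,1)$ with the law of $V$. Then $u$ is concave and vanishes at $0$ and $1$. For $\lambda>0$, put $A_\pm:=\{\sup_t\pm(N_t-N_0)>\lambda\}$ and $s_\pm:=\bbP(A_\pm)$. By Doob's weak inequality,
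$$
\lambda s_+\le\E[(V-N_0)1_{A_+}]\le u(s_+),\qquad\lambda s_-\le\E[(N_0-V)1_{A_-}]\le u(1-s_-).
$$
By concavity, $u(s)\ge\lambda\min(s,1-s)$ on $(0,s_+)\cup(1-s_-,1)$. This set has measure $\min(1,s_++s_-)\ge\bbP(D>\lambda)$. Integration in $\lambda$ gives $\|D\|_p\le\kappa_p\|V\|_p$. Optimality follows from Lemma \ref{lem:ex} with $\theta=1/2$. Hence $D\le N^*+|N_0|$ gives $\kappa_p\le q+1$, and Example \ref{ex:power} gives $\kappa_p\ge q$.

Let $B_p$ be the norm of $\varphi\mapsto\varphi-\bar\varphi$ on $L^p(0,1)$. Since $\|V-N_0\|_p\le\|D\|_p\le q\|V-N_0\|_p$, the martingales of Lemma \ref{lem:ex} show that $B_p\le\kappa_p\le qB_p$. The formula of Franchetti (1990), see also Section 1 of Shargorodsky and Sharia (2020), is
$$
B_p=\max_{0<\alpha<1}\big(\alpha^{\gamma}+(1-\alpha)^{\gamma}\big)^{1/p}\big(\alpha^{1/\gamma}+(1-\alpha)^{1/\gamma}\big)^{1/q}
=\max_{0<z\le1}\frac{(1+z^\gamma)^{1/p}(1+z^{1/\gamma})^{1/q}}{1+z}.
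$$
For $p\ge2$, the choice $z=1/\gamma$ and the inequality $(\gamma z)^{1/\gamma}\le1+z$ give
$$
q^{-1}(1+\gamma^{-1/\gamma})^{1/q}\le B_p\le2^{1/p}(1+\gamma^{-1/\gamma}).
$$
Both bounds are $2-p^{-1}\log p+O(1/p)$, and $q=1+O(1/p)$.
\end{proof}

\subsection{Exponents $p\le3$}

Let $p<\infty$, and let $N$ be real with constant $N_0$. Put $S:=\sup_tN_t$ and $I:=\sup_t(-N_t)$. For $g\ge0$, define
$$
\Gamma^+(g):=\gamma\int_g^\infty x^{\gamma-1}\E(V-x)^+dx,\qquad
\Gamma^-(g):=\gamma\int_{-\infty}^g|x|^{\gamma-1}\E(x-V)^+dx .
$$
Taylor's formula for $|x|^p$ at the point $g$ gives
\begin{equation}\label{taylor}
p\big(\Gamma^+(g)+\Gamma^-(g)\big)=\E|V|^p-g^\gamma(pN_0-\gamma g).
\end{equation}
We estimate the tail of $S$ by $\Gamma^+$ and that of $I$ by $\Gamma^-$. With equality, condition \eqref{ode} below is an equation for an optimal stopping boundary of the type studied by Peskir (1998).

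\begin{lemma}\label{lem:hedge}
{\rm a)} Let $h:[r_0,\infty)\to\bbR_+$ be continuous, with a positive continuous derivative on $(r_0,\infty)$. If $w$ and $\lambda$ are continuous functions with
\begin{equation}\label{ode}
0<w\le(h^\gamma)'(\lambda-h)\quad\text{on }(r_0,\infty),
\end{equation}
then
$$
\int_{r_0}^\infty w(r)\bbP(S>\lambda(r))dr\le\Gamma^+(h(r_0))\quad\text{and}\quad
\int_{r_0}^\infty w(r)\bbP(I>\lambda(r))dr\le\Gamma^-(0).
$$
{\rm b)} For $g>0$ and $\lambda>-g/q$,
$$
\bbP(I>\lambda)\le\frac{\Gamma^-(g)-\Gamma^-(0)}{g^\gamma(\lambda+g/q)} .
$$
\end{lemma}

\begin{proof}
For real numbers $x<\lambda$, Doob's weak inequality for the submartingales $(\pm N-x)^+$ gives
$$
(\lambda-x)\bbP(S>\lambda)\le\E(V-x)^+,\qquad(\lambda-x)\bbP(I>\lambda)\le\E(-V-x)^+ .
$$
For a), take $x=h(r)$ and integrate against $d(h^\gamma)$. For b), take $x=-g/q$. The measure $\gamma x^{\gamma-1}dx$ on $(0,g)$ has mass $g^\gamma$ and barycenter $g/q$. So $g^\gamma\E(g/q-V)^+\le\Gamma^-(g)-\Gamma^-(0)$ by Jensen's inequality.
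\end{proof}

The main step for $p>2$ is the following explicit solution of \eqref{ode}.

\begin{lemma}\label{lem:h}
Let $2\le p\le3$ and $\beta\ge0$, and let $r_1$ be the positive root of $r^2=\gamma^2r+\beta$. Then
$$
\int_{r_1}^\infty r^\gamma(1+\beta r^{-2})\,\bbP(I>qr-1)\,dr\le\Gamma^-(0).
$$
\end{lemma}

\begin{proof}
We check \eqref{ode} for $h(r):=(r^\gamma-\gamma^2r^{\gamma-1}-\beta r^{\gamma-2})^{1/\gamma}$. For $r>r_1$, put $v:=\gamma^2/r$, $z:=\beta/r^2$ and $\eta:=1-1/\gamma\in[0,1/2]$. Then $v+z<1$ and $h=r(1-v-z)^{1/\gamma}$. Since $\gamma\le2$,
\begin{equation}\label{h1}
(h^\gamma)'(r)\ge\gamma r^{\gamma-1}(1-\eta v)>0 .
\end{equation}
Moreover,
\begin{equation}\label{h2}
\frac\gamma r\big(qr-1-h(r)\big)=1-(1-\eta)v+\int_0^{v}(1-s)^{-\eta}ds+\int_v^{v+z}(1-s)^{-\eta}ds .
\end{equation}
The first three terms on the right add up to
$$
1+\eta v+\sum_{j\ge2}a_jv^j,\qquad a_j=\frac{\eta(\eta+1)\cdots(\eta+j-2)}{j!}.
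$$
Since $\eta\le1/2$, one has $a_2\ge\eta^2$ and $(\eta+j-1)/(j+1)\ge\eta$ for $j\ge2$. So $a_j\ge\eta^j$, and the sum is at least $1/(1-\eta v)$. The last term of \eqref{h2} is at least $z(1-v)^{-\eta}\ge z/(1-\eta v)$. Multiplying \eqref{h1} and \eqref{h2} gives $(h^\gamma)'(qr-1-h)\ge r^\gamma(1+z)$.
\end{proof}

\begin{theorem}\label{thm:doob}
Every $\bbR^d$-valued martingale satisfies
\begin{align}
\|D\|_p&\le q\|V\|_p&&\text{for }1<p\le5/2,\label{D}\\
\|N^*\|_p+\|D\|_p&\le2q\|V\|_p&&\text{for }1<p\le3.\label{ND}
\end{align}
In particular, $\kappa_p=q$ for $1<p\le5/2$.
\end{theorem}

\begin{proof}
We prove $\E(D/q)^p\le\E|V|^p$ for $p\le5/2$, and $\E(N^*/q)^p+\E(D/q)^p\le2\E|V|^p$ for $5/2\le p\le3$. Together with Doob's inequality and the convexity of $x^p$, this yields the theorem. By Lemma \ref{lem:red} and scaling, we may take $N$ real and fix any positive value for $N_0$. If $N_0=1$, then $D=\max(S-1,I+1)$, and for every $r_0\ge0$,
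\begin{equation}\label{layer}
\E(D/q)^p\le r_0^p+p\int_{r_0}^\infty r^\gamma\big[\bbP(S>qr+1)+\bbP(I>qr-1)\big]dr .
\end{equation}

Step 1: $1<p\le2$.\\
Take $N_0=1$, $r_0=\gamma$ and $h(r)=r\pm\gamma$. As $\gamma\le1$, the inequality between arithmetic and geometric means gives
$$
(h^\gamma)'(qr\pm1-h)=h^{\gamma-1}\big(\gamma r+(1-\gamma)h\big)\ge r^\gamma .
$$
By Lemma \ref{lem:hedge}, the integral in \eqref{layer} is at most $\Gamma^+(2\gamma)+\Gamma^-(0)\le\Gamma^+(\gamma)+\Gamma^-(\gamma)$. So by \eqref{taylor},
$\E(D/q)^p-\E|V|^p\le\gamma^p-\gamma^\gamma(p-\gamma^2)=\gamma^\gamma(\gamma^2-1)\le0$.

Step 2: $2\le p\le5/2$.\\
Take $N_0=1$, $r_0=1/2$ and $g=3/2$. The function $h(r)=r+1$ satisfies $(h^\gamma)'(qr+1-h)=(r+1)^{\gamma-1}r\ge r^\gamma$. So $S$ contributes at most $\Gamma^+(g)$ to the integral in \eqref{layer}. By Lemma \ref{lem:h} with $\beta=0$, the contribution of $I$ over $[\gamma^2,\infty)$ is at most $\Gamma^-(0)$. Since $q>7/5$ and $q/2+g/q\ge\sqrt3>17/10$, one has $qr-1+g/q\ge7r/5$ for $r\ge1/2$. As $\gamma\le g$, it follows that
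$$
\int_{1/2}^{\gamma^2}\frac{r^\gamma\,dr}{qr-1+g/q}\le\frac57\gamma^{2\gamma-1}\le\frac57\sqrt g\,g^\gamma\le g^\gamma .
$$
By Lemma \ref{lem:hedge}.b, the remaining contribution of $I$ is therefore at most $\Gamma^-(g)-\Gamma^-(0)$. Now \eqref{taylor} gives $\E(D/q)^p-\E|V|^p\le2^{-p}-g^\gamma(1-\gamma/2)\le0$.

Step 3: $5/2\le p\le3$.\\
Take $N_0=2$, so that $N^*=\max(S,I)$ and $D=\max(S-2,I+2)$. Put $g:=7/3$ and $g_1:=g-2/q$. Since $3/2\le q\le5/3$, one has $1\le g_1\le g/2$. As in \eqref{layer},
\begin{equation}\label{layer2}
\E(N^*/q)^p+\E(D/q)^p\le g^p+g_1^p+p(R^++R^-),
\end{equation}
where
\begin{align*}
R^+&:=\int_g^\infty r^\gamma\bbP(S>qr)dr+\int_{g_1}^\infty r^\gamma\bbP(S>qr+2)dr,\\
R^-&:=\int_g^\infty r^\gamma\bbP(I>qr)dr+\int_{g_1}^\infty r^\gamma\bbP(I>qr-2)dr .
\end{align*}
A shift by $2/q$ shows that the second integral in $R^+$ is at most the first. So Lemma \ref{lem:hedge}.a with $h(r)=r$ gives $R^+\le2\Gamma^+(g)$.

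We claim that $R^-\le2\Gamma^-(g)$. Let $r_1$ be the root in Lemma \ref{lem:h} for $\beta=q^{-2}$. Then $\gamma^2\le r_1\le\gamma^2+p^{-2}$. Since $\gamma^2+p^{-2}\pm1/q$ is increasing in $p$,
$$
r_1-1/q\le31/9\qquad\text{and}\qquad r_1+1/q\le43/9 .
$$
Hence the part of the first integral in $R^-$ beyond $31/9$ and the part of the second beyond $43/9$ add up to at most
$$
\int_{r_1}^\infty\big[(r-1/q)^\gamma+(r+1/q)^\gamma\big]\bbP(I>qr-1)dr .
$$
As $\gamma\le2$, the bracket is at most $2(r^2+\beta)^{\gamma/2}\le2r^\gamma(1+\beta r^{-2})$. So this is at most $2\Gamma^-(0)$ by Lemma \ref{lem:h}. By Lemma \ref{lem:hedge}.b, the rest of $R^-$ is at most $2Q(\Gamma^-(g)-\Gamma^-(0))$, where
$$
Q:=\frac12\int_1^{43/9}\frac{(r/g)^\gamma dr}{qr-2+g/q}+\frac12\int_{g}^{31/9}\frac{(r/g)^\gamma dr}{qr+g/q}.
$$
Since $q\ge3/2$ and $q+g/q\ge2\sqrt g>3$, one has $qr+g/q\ge3(r+1)/2$ for $r\ge1$. Also, $(r/g)^\gamma\le\max\{r/g,(r/g)^2\}$. Therefore,
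\begin{align*}
Q&\le\frac37\int_1^{7/3}\frac{r\,dr}{3r-1}+\frac9{49}\bigg(\int_{7/3}^{43/9}\frac{r^2dr}{3r-1}+\int_{7/3}^{31/9}\frac{r^2dr}{3r+3}\bigg)\\
&\le\frac37\cdot\frac{4+\log3}9+\frac9{49}\Big(\frac{781}{243}+\frac{403}{486}\Big)<0.243+0.743<1,
\end{align*}
where the last two integrands were bounded by $r/3+7/54$ and $31r/120$. This proves the claim.

From \eqref{layer2} and \eqref{taylor}, we obtain
$$
\E(N^*/q)^p+\E(D/q)^p-2\E|V|^p\le g^\gamma\Big[\frac73(1+2^{-p})-4+\frac{2(p-1)}3\Big].
$$
The bracket is convex in $p$. It is less than $-1/4$ at $p=5/2$ and equals $-1/24$ at $p=3$. So it is negative on $[5/2,3]$.
\end{proof}

\subsection{Exponents $p>3$}

Let $L_p$ be the smallest constant such that $\|N^*\|_p+\|D\|_p\le L_p\|V\|_p$ holds on all filtered probability spaces and in all dimensions.

\begin{proposition}\label{prop:interp}
One has $L_p<3$ for $3<p<\infty$, and $L_\infty\le3$.
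\end{proposition}

\begin{proof}
The case $p=\infty$ is clear. By \eqref{ND}, $L_3\le3$. By \eqref{asy}, there is a finite $r>p$ with $L_r\le r/(r-1)+\kappa_r<3$. Define $\vartheta\in(0,1)$ by $1/p=(1-\vartheta)/3+\vartheta/r$. For a finite set $\Delta\subset[0,T]$, put $\mathcal B:=\ell^\infty(\Delta;\mathbb C^d)$. Since $\mathbb C^d=\bbR^{2d}$, the linear map
$$
V\mapsto\big((\E_tV)_{t\in\Delta},(\E_tV-\E_0V)_{t\in\Delta}\big)
$$
from $L^s(\mathbb C^d)$ to the $\ell^1$-sum of two copies of $L^s(\mathcal B)$ has norm at most $L_s$. By the Riesz--Thorin theorem for vector-valued $L^p$-spaces (Bergh and L\"ofstr\"om, 1976, Theorems 4.1.2 and 5.1.2), its norm for $s=p$ is at most $L_3^{1-\vartheta}L_r^\vartheta<3$. Let $\Delta$ increase to a dense set containing $T$.
\end{proof}

\section{Existence and uniqueness under optimal Lipschitz assumptions}\label{sec:main}

\subsection{Separate Lipschitz constants}

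\begin{theorem}\label{thm:max}
Let $p\in(1,\infty]$ and $a,b\ge0$, and let $\kappa_p$ be defined by \eqref{kappa}.
\begin{itemize}
\item[{\rm a)}] If $a<1/(q+1)$ and $b<1/\kappa_p$, then \eqref{bse} has a unique solution in $\bbS^p\times\bbM^p_0$ for every $\xi\in L^p(\cF_T)^d$ and every generator that satisfies \eqref{max} for some $k$.
\item[{\rm b)}] Assume $\bbF$ carries a Brownian motion, and $a>1/(q+1)$ or $b>1/\kappa_p$. Then among the BSDEs with $\xi=0$ and affine generators satisfying \eqref{max} with $k=1$, there is one without a solution and one with infinitely many.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\nu(x,y)=\max(ax,by)$. By \eqref{YM} and Proposition \ref{prop:kappa}, $\Lambda_p(\nu)\le\max\{a(q+1),b\kappa_p\}$. So a) follows from Theorem \ref{thm:gain}.a. In case b), Example \ref{ex:power} or Lemma \ref{lem:ex} with $\theta=1/2$ provides a process $X$ to which Theorem \ref{thm:gain}.b applies. Its paths are absolutely continuous, so the two equations are BSDEs.
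\end{proof}

\begin{remark}
If $\delta:=C(1+q+\kappa_p)<1$, then \eqref{sum} implies \eqref{max} with $a=\delta/(q+1)$ and $b=\delta/\kappa_p$. Now $1+q+\kappa_p$ equals $1/c_p$ for $p\in\{2,\infty\}$, and for all other $p$ it is at most $2q+2<3q+1=1/c_p$. So Theorem \ref{thm:max} contains Theorem 3.1 of Cheridito and Nam (2017).
\end{remark}

\begin{remark}
For $1<p\le5/2$, the bounds $q+1$ and $q$ from \eqref{YM} and \eqref{D} are approached simultaneously in Example \ref{ex:power}. So if $\bbF$ carries a Brownian motion, $\Lambda_p(\nu)=\nu(q+1,q)$ for every $\nu$. For instance, for the Lipschitz bound $a\sn{Y-Y'}+b\sn{M-M'}$, the optimal condition is $(2p-1)a+pb<p-1$.
\end{remark}

\subsection{A common Lipschitz constant}

Let
$$
K_p:=\sup\big\{\sn{Y^X}+\sn{M^X}:X\in\bbS_0^p,\ \sn X=1\big\},
$$
which may depend on $\bbF$ and $d$. By Theorem \ref{thm:gain}, $1/K_p$ is the threshold for \eqref{sum}: all BSEs with $C<1/K_p$ are uniquely solvable, and for $C>1/K_p$, both existence and uniqueness can fail.

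\begin{theorem}\label{thm:sum}
Let $p\in(1,\infty]$, and let $c_p^*$ be given by \eqref{cstar}.
\begin{itemize}
\item[{\rm a)}] If $F$ satisfies \eqref{sum} for some $k$ and some $C<c_p^*$, then \eqref{bse} has a unique solution in $\bbS^p\times\bbM^p_0$ for every $\xi\in L^p(\cF_T)^d$.
\item[{\rm b)}] If $\bbF$ carries a Brownian motion and $p\in(1,3]\cup\{\infty\}$, there is a BSDE with $\xi=0$ that satisfies \eqref{sum} with $k=1$ and $C=c_p^*$ and has no solution.
\end{itemize}
\end{theorem}

\begin{proof}
a) By \eqref{YM}, $K_p\le1+L_p$. This is at most $2q+1=(3p-1)/(p-1)$ for $p\le3$ by Theorem \ref{thm:doob}, and at most $4$ for $p>3$ by Proposition \ref{prop:interp}. So $CK_p<1$.

b) First let $p\le3$ and $C=1/(2q+1)$. For $j\ge1$, choose disjoint events $A_j\in\cF_{T/2}$ of positive probability. Take a process $X$ from Example \ref{ex:power} with $C(\sn{Y^X}+\sn{M^X})\ge1-2^{-j}$, and put $X^j:=\bbP(A_j)^{-1/p}1_{A_j}X$. The processes $X$, $Y^X$, $M^X$ vanish on $[0,T/2]$ and are independent of $\cF_{T/2}$. So $X^j$, $Y^{X^j}$, $M^{X^j}$ have the same norms as they do and vanish outside $A_j$. By the Hahn--Banach theorem, there are linear functionals $\ell_j$ with
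$$
|\ell_j(Y,M)|\le C\big(\|1_{A_j}Y^*\|_p+\|1_{A_j}M^*\|_p\big)\qquad\text{and}\qquad\ell_j(Y^{X^j},M^{X^j})=1-2^{-j}.
$$
Define
$$
F(Y,M):=\sum_{j\ge1}\big(\ell_j(Y,M)+2^{-j}\big)X^j .
$$
One has $\sn{\sum_j\alpha_jX^j}=\|\alpha\|_{\ell^p}$. So by Minkowski's inequality, $F$ is a generator satisfying \eqref{sum} with $k=1$. Its paths are absolutely continuous. If $(Y,M)$ were a solution, then $F(Y,M)=\sum_j\alpha_jX^j$ with $\alpha\in\ell^p$, and $(Y,M)=\sum_j\alpha_j(Y^{X^j},M^{X^j})$ by \eqref{fix}. This gives $\alpha_j=(1-2^{-j})\alpha_j+2^{-j}$. So $\alpha_j=1$ for all $j$, contradicting $\alpha\in\ell^p$.

Now let $p=\infty$. Put $Z:=|W_{T/2}|$ and $V(r):=|r-Z|-Z$ for $r\ge0$. Let $\chi$ be the piecewise linear function with values $0,0,-1,1$ at the times $0,T/2,3T/4,T$. Then $X(r):=\chi V(r)$ is a $1$-Lipschitz curve in $\bbS_0^\infty$. One has $\E_0V(r)\ge r-2\E Z$, and $V(r)=-r$ on the event $\{Z\ge r\}$, which has positive probability. Evaluating at the times $3T/4$ and $T$ gives
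$$
\|Y^{X(r)}\|_{\bbS^\infty}\ge2r\qquad\text{and}\qquad\|M^{X(r)}\|_{\bbS^\infty}\ge2r-2\E Z .
$$
Define $F(Y,M):=X(r)$ with $r:=(\|Y\|_{\bbS^\infty}+\|M\|_{\bbS^\infty})/4+\E Z$. This generator satisfies \eqref{sum} with $k=1$ and $C=1/4$. For a solution, \eqref{fix} would give $r\ge r+\E Z/2$, which is impossible.
\end{proof}

\begin{remark}
By part b), $c_p^*$ is the largest nondecreasing function of $p\in(1,\infty]$ for which part a) is true. Proposition 3.3 of Cheridito and Nam (2017), on path-dependent BSDEs, is proved by verifying \eqref{sum}. So it too holds with $c_p^*$ in place of $c_p$.
\end{remark}

The last result locates the threshold for the remaining exponents. It shows in particular that the formula $(p-1)/(3p-1)$ does not extend to all finite $p$.

\begin{theorem}\label{thm:large}
Assume $\bbF$ carries a Brownian motion, and let $3<p<\infty$. Then
\begin{itemize}
\item[{\rm a)}] $K_p<4$, and $\max\{2q+1,\,2+\kappa_p\}\le K_p\le2+\kappa_p+1/(p-1)$.
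\item[{\rm b)}] $1/K_p=1/4+\log p/(16p)+O(1/p)$ as $p\to\infty$, uniformly in $\bbF$ and $d$.
\item[{\rm c)}] If $p\ge4$, then $K_p>2q+1$ and $\kappa_p>q$.
\end{itemize}
\end{theorem}

\begin{proof}
The upper bounds in a) follow from $K_p\le1+L_p\le1+q+\kappa_p$ and Proposition \ref{prop:interp}. The lower bounds follow from Example \ref{ex:power} and Lemma \ref{lem:ex}. Part b) is a consequence of a) and \eqref{asy}.

For c), put $\theta:=(q-1)/(q+4)$, so that $1-\theta=5\gamma\theta$. For $0<\alpha<1/p$, let $z(s):=4(s/\theta)^{-\alpha}$ and
$$
\varphi:=-(1-\alpha)z\quad\text{on }(0,\theta),\qquad\varphi:=q\quad\text{on }[\theta,1).
$$
Then $\bar\varphi=1$, and $H_\theta\varphi$ equals $-z$ on $(0,\theta)$ and $q$ on $[\theta,1)$. By Lemma \ref{lem:ex}, $K_p\|\varphi\|_p\ge\|y\|_p+\|m\|_p$ for
$$
y:=(2-\alpha)z\,1_{(0,\theta)}+2q\,1_{[\theta,1)}\qquad\text{and}\qquad m:=(z+1)1_{(0,\theta)} .
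$$
Let $\alpha\uparrow1/p$. We use that $\int_0^\theta z^j=\theta4^j/(1-\alpha j)$ for $0\le j\le p$, and that
$(z+1)^p\ge z^p+pz^{p-1}+\frac12p\gamma z^{p-2}$. Since $1-\alpha$ and $(2-\alpha)/(q+1)$ both tend to $1/q$, one obtains $\|\varphi\|_p\to\infty$ and
\begin{align*}
\lim\,(q+1)\Big(\frac{\|y\|_p^p}{(q+1)^p}-\|\varphi\|_p^p\Big)&=d_1:=-\theta4^pq^{1-\gamma}-(1-\theta)q^p\Big(q+1-2\Big(\frac2{q+1}\Big)^\gamma\Big),\\
\liminf\,q\Big(\frac{\|m\|_p^p}{q^p}-\|\varphi\|_p^p\Big)&\ge d_2:=-\theta4^pq^{1-\gamma}+\theta q^{-\gamma}4^\gamma p^2\Big(1+\frac\gamma{16}\Big)-(1-\theta)q^{p+1}.
\end{align*}
Expanding the $p$-th roots gives
$$
K_p\ge2q+1+\frac{d_1+d_2+o(1)}{p\|\varphi\|_p^p}.
$$
So it suffices to show that $d_1+d_2>0$. One has $(2/(q+1))^\gamma=(1+1/(2\gamma))^{-\gamma}\ge e^{-1/2}>1/2$. Therefore,
$$
\frac{q^\gamma}\theta(d_1+d_2)\ge4^\gamma\Big(p^2\Big(1+\frac\gamma{16}\Big)-8q\Big)-10\gamma q^{2p}.
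$$
For $p\ge4$, the first term on the right is at least $64(19/4-8/3)p>133p$. On the other hand, $10\gamma q^{2p}=10pq\,q^{2\gamma}\le40e^2p/3<99p$. Hence $K_p>2q+1$. Since $K_p\le1+q+\kappa_p$, this also gives $\kappa_p>q$.
\end{proof}

\end{document}
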